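\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\J}{\mathcal J}
\newcommand{\Hb}{\overline H^1}
\newcommand{\Hs}{H^1_{0,\sigma}}
\newcommand{\wto}{\rightharpoonup}

\title{A Short Derivation of C-Stationarity for a Semidiscrete Cahn--Hilliard--Navier--Stokes System with Non-Matched Fluid Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the limiting $\varepsilon$-almost C-stationarity system which Hinterm\"uller, Keil and Wegner obtained for the control of a time-discrete Cahn--Hilliard--Navier--Stokes system with variable densities and the double-obstacle potential. A single coercivity inequality yields existence and uniqueness of the states, differentiability of the regularized solution maps, and a uniform bound for the adjoint states. The linearized state operators converge in norm, which settles the limit in the adjoint system. The complementarity conditions follow from uniform convergence of the order parameters. Apart from elementary functional analysis, only the regularity theory of the Neumann and Stokes problems with constant coefficients is used.
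\end{abstract}

\section{Introduction}

We consider the distributed control of a mixture of two incompressible fluids whose densities differ. The mixture is described by a velocity $v$, a chemical potential $\mu$ and an order parameter $\varphi$, which passes from one pure phase to the other across a thin layer. In the model of Abels, Garcke and Gr\"un \cite{AGG}, these obey the Cahn--Hilliard--Navier--Stokes (CHNS) system
\begin{gather*}
\partial_t\varphi+v\cdot\nabla\varphi=\dv(m(\varphi)\nabla\mu),\qquad
\mu+\kappa\varphi+\Delta\varphi\in\partial\Psi_0(\varphi),\qquad \dv v=0,\\
\partial_t(\rho(\varphi)v)+\dv(v\otimes\nu)-\dv(2\eta(\varphi)\epsilon(v))+\nabla\varpi=\mu\nabla\varphi+u,
\end{gather*}
with no-slip and homogeneous Neumann boundary conditions. Here $\rho$, $m$ and $\eta$ are the density, mobility and viscosity, $\epsilon(v)$ is the symmetric gradient, $\varpi$ the pressure and $u$ the control. The mass flux $\nu=\rho(\varphi)v-\rho'm(\varphi)\nabla\mu$ has a diffusive part, which disappears for equal densities.

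For the double-obstacle potential, $\Psi_0$ is the indicator function of the set of order parameters lying between the two pure phases. The control problem is then a mathematical program with equilibrium constraints. Lagrange multipliers in the usual sense cannot be expected, and one aims at weaker notions such as C-stationarity, cf.\ \cite{Barbu,HKop}.

For a time-discrete system with equal densities, such conditions were found in \cite{HW}. Hinterm\"uller, Keil and Wegner \cite{HKW} treated different densities. Their main result, \cite[Theorems 6.4 and 7.2]{HKW}, says that minimizers and multipliers of Yosida-regularized problems accumulate at a solution of a limiting $\varepsilon$-almost C-stationarity system. They construct the states from an energy estimate and Schaefer's theorem, applied to an auxiliary system with a modified flux, and prove regularity by a second penalization. The multipliers come from the theorem of Zowe and Kurcyusz and have to be shown to lie in $H^1$ afterwards. The limit is taken term by term, and Egorov's theorem concludes the argument. The survey \cite{GHHK} follows the same route. Strong stationarity is studied in \cite{HKeil} and, for one time step without control constraints, in \cite[Section 3.4]{GHHK}.

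We prove this result without any of the steps just listed, and without using any statement from \cite{HKW}. Three observations take their place.
\begin{enumerate}
\item Each time step is a strongly monotone equation, and the linearized system is block triangular with uniformly coercive diagonal blocks.
\item The system is affine in the gradient of the state. Its linearization is therefore continuous, in operator norm, under $W^{1,4}$-convergence of the states.
\item The order parameters converge uniformly. The regularized obstacle multipliers thus eventually vanish on each compact subset of the inactive set.
\end{enumerate}

Several ingredients have precedents. The regularization and the test functions in Lemma \ref{coer} are those of \cite{HKW}. Uniqueness and Lipschitz dependence for a time step appear in \cite{GHHK,HKeil}. Garcke, Hinze and Kahle \cite{GHK} invert the linearization step by step for a related scheme with a fixed smooth potential and constant mobility. The two tests which bound the penalty term go back to \cite{BS} and \cite{KNP}, and the reduction to constant viscosity follows Abels \cite[Lemma 4]{Abels}. Arguments like those of section 6 are familiar from the control of the obstacle problem, see \cite{Barbu,SW,Wa}. Our contribution is to reduce the whole proof to the three observations above.

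The paper is arranged as follows. Section 2 sets up the problem and its regularization. Section 3 constructs the states and section 4 the minimizers. Section 5 derives the adjoint system and passes to the limit, and section 6 adds the complementarity conditions. Theorems \ref{stat} and \ref{main} together form the main result.

\section{The semi-discrete CHNS-system and the optimal control problem}

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded connected open set of class $C^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$. The functions in $H^1(\Omega)$ with mean zero form $\Hb$, and the solenoidal fields in $H^1_0(\Omega;\mathbb R^N)$ form $\Hs$. We set $(Dq)_{jk}=\partial_kq_j$ and $(v\otimes\nu)_{jk}=v_j\nu_k$. We use the embeddings $H^1\subset L^6$ and $W^{1,3/2}\subset L^3$, and the compact embeddings $H^1\subset L^2$ and $H^2\subset W^{1,4}\subset C(\overline\Omega)$.

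\begin{assumption}
Let $\tau,\kappa>0$, $M\ge2$ and $\psi_1<0<\psi_2$, and put $\mathbb K:=\{\phi\in\Hb:\psi_1\le\phi\le\psi_2\}$.
\begin{enumerate}
\item The coefficients $m,\eta\in C^1(\mathbb R)$ satisfy $m,\eta\ge b_1>0$.
\item The initial data are $\varphi_{-1}\in H^2\cap\mathbb K$ and $v_0\in H^2\cap\Hs$.
\item The density is $\rho(s)=\rho_1+\rho'(s-\psi_1)$, where $\rho':=(\rho_2-\rho_1)/2$ and $0<\rho_1\le\rho_2$.
\end{enumerate}
\end{assumption}

As in \cite{HKW}, the order parameter has been shifted to have mean zero. There $\rho$ is replaced by $\max\{\rho,0\}$. This makes no difference, since the proof of Proposition \ref{state} shows step by step that the cut-off is inactive.

A state $y=(y_i)_{i=0}^{M-1}$ consists of $y_0=(\varphi_0,\mu_0)\in V_0:=\Hb\times\Hb$ and $y_i=(\varphi_i,\mu_i,v_i)\in V_i:=V_0\times\Hs$ for $i\ge1$. We put
\[
V:=\textstyle\prod_iV_i,\qquad W:=V\cap W^{1,4},\qquad U:=L^2(\Omega;\mathbb R^N)^{M-1},
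\]
where $W$ carries the $W^{1,4}$-norm. Test functions $\zeta\in V$ have components $\zeta_0=(r_0,p_0)$ and $\zeta_i=(r_i,p_i,q_i)$.

\begin{definition}[Semi-discrete CHNS-system]
Let $u=(u_i)_{i=1}^{M-1}\in U$. A state $y\in V$ with $\varphi_i,\mu_i\in H^2$ solves the \emph{double-obstacle system} if for all $\zeta\in V$
\begin{align}
\tfrac1\tau(\varphi_i-\varphi_{i-1},p_i)+(v_i\cdot\nabla\varphi_{i-1},p_i)+(m(\varphi_{i-1})\nabla\mu_i,\nabla p_i)&=0,\label{s1}\\
(\nabla\varphi_i,\nabla r_i)-(\mu_i+\kappa\varphi_{i-1},r_i)+\langle a_i,r_i\rangle&=0,\label{s2}\\
\tfrac1\tau(\rho(\varphi_{i-1})v_i-\rho(\varphi_{i-2})v_{i-1},q_i)-(v_i\otimes\nu_{i-1},Dq_i)\qquad&\nonumber\\
+(2\eta(\varphi_{i-1})\epsilon(v_i),\epsilon(q_i))-(\mu_i\nabla\varphi_{i-1},q_i)&=(u_i,q_i).\label{s3}
\end{align}
Here $0\le i\le M-1$ in \eqref{s1} and \eqref{s2}, $1\le i\le M-1$ in \eqref{s3},
\[
\nu_i:=\rho(\varphi_{i-1})v_i-\rho'm(\varphi_{i-1})\nabla\mu_i,
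\]
and $a_i\in(\Hb)^*$ belongs to the subdifferential $\partial I_{\mathbb K}(\varphi_i)$ of the indicator function of $\mathbb K$.
\end{definition}

Summing all left-hand sides except the terms $\langle a_i,r_i\rangle$ defines $\langle F(y),\zeta\rangle$. The system then reads
\[
F(y)+a=u\quad\text{in }V^*,
\]
where $a$ acts on the components $r_i$ and $u$ on the components $q_i$.

\begin{definition}[Regularization, {\cite[Definition 7.1]{HKW}}]
Let $\omega\in C^1(\mathbb R)$ be nonnegative with support in $[-1,1]$ and integral one, and let $\theta_n>0$ with $n\theta_n\to0$. Set
\[
\pi(s):=s-\min\{\max\{s,\psi_1\},\psi_2\},\qquad \beta_n(s):=n\int_{\mathbb R}\pi(s-\theta_nt)\,\omega(t)\,dt .
\]
The \emph{$n$-th regularized system} is \eqref{s1}--\eqref{s3} with $a_i=\beta_n(\varphi_i)$. We write it as $F_n(y)=u$.
\end{definition}

We only consider $n$ with $\theta_n\le\delta_0:=\frac12\min\{-\psi_1,\psi_2\}$. The function $\beta_n$ is $C^1$, and
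\begin{gather}
0\le\beta_n'\le n,\qquad|\beta_n-n\pi|\le n\theta_n,\qquad\beta_n=\beta_n'=0\ \text{ on }[\psi_1+\theta_n,\psi_2-\theta_n],\label{b1}\\
\delta_0|\beta_n(s)|\le s\beta_n(s),\qquad|\beta_n|\le2n\theta_n+|\beta_n|\sqrt{\beta_n'/n}.\label{b2}
\end{gather}
Here \eqref{b1} is immediate from the definition. The first part of \eqref{b2} holds since $\beta_n$ is nondecreasing and vanishes on $[-\delta_0,\delta_0]$. The second holds since $|\beta_n|\le2n\theta_n$ on $[\psi_1-\theta_n,\psi_2+\theta_n]$ and $\beta_n'=n$ elsewhere.

\begin{assumption}\label{assJ}
The set $U_{ad}\subset U$ is non-empty, closed and convex. The objective $\J:V\times U\to\mathbb R$ is convex and Fr\'echet differentiable, and $\J'=(\J_y,\J_u)$ is bounded on bounded subsets of $V\times U_{ad}$. Either $U_{ad}$ is bounded, or $\J(y,u)\to\infty$ as $\|u\|\to\infty$, uniformly in $y$.
\end{assumption}

These are the requirements of \cite[Section 2 and Theorems 4.1, 6.4]{HKW}, see also \cite[Sections 3.1, 3.3]{GHHK}, except that no semicontinuity is asked of $\J_u$. Non-convex objectives are covered by Remark \ref{nonconvex}.

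\begin{definition}
Problem $(P)$ is to minimize $\J(y,u)$ over all $u\in U_{ad}$ and all solutions $y$ of the double-obstacle system. Problem $(P_n)$ is the same with the $n$-th regularized system.
\end{definition}

\section{Existence of feasible points}

We begin with two properties of $F$.

\begin{lemma}[Continuity of the linearization]\label{cont}
The map $F:W\to V^*$ is continuous. Its formal linearization defines a continuous map $F':W\to\mathcal L(V,V^*)$ which is bounded on bounded sets, and
\[
F(y+h)-F(y)=\int_0^1F'(y+sh)h\,ds\qquad\text{for }y,h\in W.
\]
The same holds for each $F_n$.
\end{lemma}

\begin{proof}
Append the data $\varphi_{-1},v_0$ to $y$ as components which are not varied. No term of \eqref{s1}--\eqref{s3} contains more than one derivative of $y$. Hence there are $C^1$-functions $b,B$ of finitely many real variables with
\begin{align*}
\langle F(y),\zeta\rangle&=\int_\Omega\big[b(y)+B(y)\nabla y\big]\cdot(\zeta,\nabla\zeta)\,dx,\\
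\langle F'(y)h,\zeta\rangle&=\int_\Omega\big[b'(y)h+(B'(y)h)\nabla y+B(y)\nabla h\big]\cdot(\zeta,\nabla\zeta)\,dx.
\end{align*}
The $W$-norm controls $y$ in $C(\overline\Omega)$ and $\nabla y$ in $L^4$, and $\|h\|_{L^4}\le C\|h\|_V$. So H\"older's inequality gives continuity and boundedness. The integral formula holds pointwise for the integrands. Passing to $F_n$ only changes $b$.
\end{proof}

The $i$-th block of $F(y)$ has the form $A_iy_i-f_i$, where $A_i\in\mathcal L(V_i,V_i^*)$ and $f_i\in V_i^*$ depend only on the earlier time steps and the data. Let $T$ be the isomorphism of $V_i$ which divides the first component by $\tau$.

\begin{lemma}[Coercivity of a single time step]\label{coer}
Let $y_0,\dots,y_{i-1}$ lie in $H^2$. If $i\ge1$, suppose that \eqref{s1} holds at step $i-1$ and that $\rho(\varphi_{i-1}),\rho(\varphi_{i-2})\ge0$. Then
\begin{equation}\label{key}
\langle A_ih,Th\rangle\ge c_0\|h\|_{V_i}^2\qquad\text{for all }h\in V_i,
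\end{equation}
with $c_0>0$ depending only on $\Omega$, $b_1$ and $\tau$.
\end{lemma}

\begin{proof}
Let $i\ge1$. Equation \eqref{s1} is trivially true for constant test functions. At step $i-1$ it therefore gives the mass balance
\begin{equation}\label{mass}
\dv\nu_{i-1}=-\tfrac1\tau\big(\rho(\varphi_{i-1})-\rho(\varphi_{i-2})\big).
\end{equation}
For $h=(\varphi,\mu,v)$, the terms $\pm\frac1\tau(\varphi,\mu)$ and $\pm(v\cdot\nabla\varphi_{i-1},\mu)$ in $\langle A_ih,Th\rangle$ cancel. Moreover, $-(v\otimes\nu_{i-1},Dv)=\frac12(\dv\nu_{i-1},|v|^2)$. Thus
\[
\langle A_ih,Th\rangle=\int_\Omega\frac{|\nabla\varphi|^2}{\tau}+m(\varphi_{i-1})|\nabla\mu|^2+2\eta(\varphi_{i-1})|\epsilon(v)|^2+\frac{\rho(\varphi_{i-1})+\rho(\varphi_{i-2})}{2\tau}|v|^2\,dx .
\]
For $i=0$ the same identity holds without the terms in $v$. Now apply Poincar\'e's inequality and $2\|\epsilon(v)\|^2=\|Dv\|^2$.
\end{proof}

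The following linear estimate is proved in the appendix.

\begin{lemma}[Regularity]\label{reg}
Let $c\ge b_1$ and $\|c\|_{W^{1,6}}+\|\nu\|_{L^6}+\|f\|\le R$.
\begin{enumerate}
\item If $\|\mu\|_{H^1}\le R$ and $(c\nabla\mu,\nabla\phi)=(f,\phi)$ for all $\phi\in H^1$, then $\|\mu\|_{H^2}\le C(R)$, and the normal derivative of $\mu$ vanishes.
\item If $\|v\|_{\Hs}\le R$ and $(2c\,\epsilon(v),\epsilon(q))+((Dv)\nu,q)=(f,q)$ for all $q\in\Hs$, then $\|v\|_{H^2}\le C(R)$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Regularized states]\label{state}
For every $R>0$ there are $n_R$ and $C_R$ such that, for $n\ge n_R$ and $\|u\|\le R$, the $n$-th regularized system has exactly one solution $y=S_n(u)$. The normal derivatives of $\varphi_i$ and $\mu_i$ vanish, and
\[
\|y\|_{H^2}+\|\beta_n(\varphi_i)\|\le C_R,\qquad\rho(\varphi_i)\ge\rho_1/2\qquad(0\le i\le M-1).
\]
\end{proposition}

\begin{proof}
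Suppose that the claims hold for the steps before $i$. Below, $C$ depends on $R$ but not on $n$ or $u$. Step $i$ reads $A_iy_i+\beta_n(\varphi_i)=f_i+u_i$, with $u_0:=0$. By \eqref{key} and \eqref{b1}, the left-hand side composed with $T^*$ is Lipschitz continuous and strongly monotone with constant $c_0$, and it vanishes at $0$. Such a map from a Hilbert space to its dual is bijective \cite[Theorem 25.B]{Z}. So there is exactly one solution, and $\|y_i\|_{V_i}\le C$.

Put $g:=\mu_i+\kappa\varphi_{i-1}$ and $a_i:=\beta_n(\varphi_i)$, and let $\bar a_i$ be the mean of $a_i$. Test \eqref{s2} with $\varphi_i$ and with $a_i-\bar a_i$. By \eqref{b2} and $\beta_n'\ge0$,
\[
\delta_0\|a_i\|_{L^1}\le(a_i,\varphi_i)\le(g,\varphi_i),\qquad\|a_i-\bar a_i\|^2\le(g,a_i-\bar a_i).
\]
Hence $\|a_i\|\le C$. Now apply Lemma \ref{reg} to \eqref{s2}, \eqref{s1} and \eqref{s3}, with $c=1$, $m(\varphi_{i-1})$ and $\eta(\varphi_{i-1})$, respectively, and $\nu=\nu_{i-1}$. Using \eqref{mass} in the last case, the right-hand sides $f$ are
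\[
g-a_i+\bar a_i,\qquad\frac{\varphi_{i-1}-\varphi_i}\tau-v_i\cdot\nabla\varphi_{i-1},\qquad u_i+\mu_i\nabla\varphi_{i-1}-\rho(\varphi_{i-2})\frac{v_i-v_{i-1}}\tau .
\]
All three are bounded in $L^2$, and the first two have mean zero. Thus $\|y_i\|_{H^2}\le C$.

Finally, \eqref{b1} gives
\begin{equation}\label{viol}
\|\pi(\varphi_i)\|\le C/n+\theta_n|\Omega|^{1/2}.
\end{equation}
The functions $\pi(\varphi_i)$ are bounded in $W^{1,4}$ and hence precompact in $C(\overline\Omega)$. So $\|\pi(\varphi_i)\|_{L^\infty}\to0$ as $n\to\infty$, uniformly in $u$. After enlarging $n_R$ we have $\rho(\varphi_i)\ge\rho_1/2$, which closes the induction.
\end{proof}

\begin{proposition}[Convergence of the states]\label{conv}
For every $u\in U$ the double-obstacle system has exactly one solution $y=S(u)$. If $u^n\wto u$ along some sequence $n\to\infty$, then $y^n:=S_n(u^n)\to y$ weakly in $H^2$ and strongly in $W$. Every weak $L^2$-cluster point $a$ of $a^n:=(\beta_n(\varphi^n_i))_i$ satisfies $F(y)+a=u$ and
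\begin{equation}\label{sign}
a_i(s-\varphi_i)\le0\quad\text{for all }s\in[\psi_1,\psi_2],\ \text{a.e. in }\Omega.
\end{equation}
For fixed $n\ge n_R$, the map $S_n$ takes weakly convergent sequences in $\{\|u\|\le R\}$ to convergent sequences in $W$, with the corresponding limit.
\end{proposition}

\begin{proof}
Any subsequence has a further one along which $a^n\wto a$ in $L^2$ and $y^n$ tends to some $y$, weakly in $H^2$ and strongly in $W$. Then $F(y)+a=u$ by Lemma \ref{cont}, and $\varphi_i\in\mathbb K$ by \eqref{viol}. For rational $s\in(\psi_1,\psi_2)$ and large $n$ we have $\beta_n(s)=0$, so $a_i^n(s-\varphi_i^n)\le0$. In the limit we get \eqref{sign}. Hence $a_i\in\partial I_{\mathbb K}(\varphi_i)$, and $y$ is a solution. The choice $u^n=u$ shows existence.

If another solution agrees with $y$ before step $i$, the difference $h$ at step $i$ satisfies $\langle A_ih,Th\rangle\le0$, because $\partial I_{\mathbb K}$ is monotone. So $h=0$ by \eqref{key}. This proves uniqueness, and with it the convergence of the whole sequence $y^n$. The last claim follows in the same way from compactness, the continuity of $F_n$ and uniqueness.
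\end{proof}

\section{Existence and convergence of minimizers}

\begin{theorem}\label{min}
For large $n$, problem $(P_n)$ has a global minimizer. The controls $u^n$ of any sequence of global minimizers are bounded, and for each of their weak cluster points $u$ the pair $(S(u),u)$ is a global minimizer of $(P)$.
\end{theorem}

\begin{proof}
The functional $\J$ is continuous and convex, hence weakly lower semicontinuous. Fix $\hat u\in U_{ad}$. By Proposition \ref{conv}, $\J(S_n(\hat u),\hat u)\to\J(S(\hat u),\hat u)$. By Assumption \ref{assJ}, all feasible points of $(P_n)$ which are at least as good as $(S_n(\hat u),\hat u)$ thus satisfy $\|u\|\le R$, with $R$ independent of $n$. For $n\ge n_R$ the direct method and the last claim of Proposition \ref{conv} give a minimizer. If $u^n\wto u$ along a subsequence, then $u\in U_{ad}$, and for every $\hat u\in U_{ad}$
\[
\J(S(u),u)\le\liminf\J(S_n(u^n),u^n)\le\lim\J(S_n(\hat u),\hat u)=\J(S(\hat u),\hat u).\qedhere
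\]
\end{proof}

\section{Stationarity conditions}

For $z=(y,u)$, $\zeta\in V$ and $\lambda=(\lambda_i)_{i=0}^{M-1}$ with $\lambda_i\in(\Hb)^*$, consider the system
\begin{align}
F'(y)^*\zeta+\lambda&=\J_y(z)\quad\text{in }V^*,\label{adj}\\
(\J_u(z)+q,\hat u-u)&\ge0\quad\text{for all }\hat u\in U_{ad},\label{vi}
\end{align}
where $\lambda_i$ acts on the variation of $\varphi_i$. The proofs use only this compact form. Written out, \eqref{adj} says that for $0\le i\le M-1$ and $1\le j\le M-1$
\begin{align*}
\tfrac1\tau(p_i-p_{i+1})+m'(\varphi_i)\nabla\mu_{i+1}\cdot\nabla p_{i+1}-\dv(p_{i+1}v_{i+1})-\Delta r_i+\lambda_i-\kappa r_{i+1}\quad&\\
+\tfrac{\rho'}\tau v_{i+1}\cdot(q_{i+1}-q_{i+2})-\rho'\big(v_{i+1}-m'(\varphi_i)\nabla\mu_{i+1}\big)\cdot(Dq_{i+2})^\top v_{i+2}\quad&\\
+2\eta'(\varphi_i)\epsilon(v_{i+1}):Dq_{i+1}+\dv(\mu_{i+1}q_{i+1})&=\J_{\varphi_i}(z),\\[4pt]
-r_i-\dv(m(\varphi_{i-1})\nabla p_i)-\dv\big(\rho'm(\varphi_{i-1})(Dq_{i+1})^\top v_{i+1}\big)-q_i\cdot\nabla\varphi_{i-1}&=\J_{\mu_i}(z),\\[4pt]
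\tfrac1\tau\rho(\varphi_{j-1})(q_j-q_{j+1})-\rho(\varphi_{j-1})(Dq_{j+1})^\top v_{j+1}-(Dq_j)\nu_{j-1}\quad&\\
-\dv(2\eta(\varphi_{j-1})\epsilon(q_j))+p_j\nabla\varphi_{j-1}&=\J_{v_j}(z).
\end{align*}
Here $-\dv g$ is the functional $\phi\mapsto(g,\nabla\phi)$, and $q_0$ and all variables with index at least $M$ are zero.

\begin{remark}
Our $(p_i,r_i,q_i)$ is $(p_{i-1},r_{i-1},q_{i-1})$ in \cite{HKW}. After this shift, \eqref{adj}--\eqref{vi} is the system of \cite[Theorem 6.4]{HKW} with three misprints corrected. In the notation used there, $\kappa r_{i+1}$ should be $\kappa r_i$, the product $\nabla\mu_{i+1}\cdot p_i$ should be $\nabla\mu_{i+1}\cdot\nabla p_i$, and $q$ enters the control condition with a plus sign.
\end{remark}

\begin{theorem}[Optimality conditions for the regularized problems]\label{smooth}
Let $\|u\|<R$, $n\ge n_R$ and $z=(S_n(u),u)$. Then \eqref{adj} with $\lambda_i=\beta_n'(\varphi_i)r_i$ has exactly one solution $\zeta\in V$, and
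\[
\|\zeta\|_V\le C\|\J_y(z)\|_{V^*}
\]
with $C$ depending on $R$ but not on $n$. If $z$ is a local minimizer of $(P_n)$, then \eqref{vi} holds.
\end{theorem}

\begin{proof}
Put $y=S_n(u)$ and $L:=F_n'(y)$, so that the equation reads $L^*\zeta=\J_y(z)$. The operator $L$ is block lower triangular. Its diagonal blocks are $A_i+D_i$, where $D_i$ multiplies the first component by $\beta_n'(\varphi_i)\ge0$. They satisfy \eqref{key}, so by the Lax--Milgram lemma they have inverses of norm at most $\|T\|/c_0$. The other blocks are those of $F'(y)$, and they are bounded independently of $n$ by Lemma \ref{cont} and Proposition \ref{state}. Forward substitution shows that $L$ is invertible with $\|L^{-1}\|\le C$. This proves the first claim.

For $\hat u\in U_{ad}$ and $t\downarrow0$, the states $y_t:=S_n(u+t(\hat u-u))$ tend to $y$ in $W$. By Lemma \ref{cont},
\[
L_t(y_t-y)=t(\hat u-u),\qquad L_t:=\int_0^1F_n'(y+s(y_t-y))\,ds\to L\quad\text{in }\mathcal L(V,V^*).
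\]
Hence $L_t^{-1}\to L^{-1}$ and $(y_t-y)/t\to L^{-1}(\hat u-u)$ in $V$. Minimality now gives
\[
0\le\langle\J_y(z),L^{-1}(\hat u-u)\rangle+(\J_u(z),\hat u-u)=(q+\J_u(z),\hat u-u).\qedhere
\]
\end{proof}

\begin{theorem}[Stationarity conditions]\label{stat}
Let $z^n=(y^n,u^n)$ be global minimizers of $(P_n)$, or local minimizers with $(u^n)$ bounded. Let $\zeta^n$ and $\lambda_i^n=\beta_n'(\varphi_i^n)r_i^n$ be given by Theorem \ref{smooth}, and put $a_i^n=\beta_n(\varphi_i^n)$. Then, along a subsequence,
\begin{gather*}
y^n\wto y\ \text{in }H^2,\qquad u^n\wto u\ \text{in }U,\qquad a_i^n\wto a_i\ \text{in }L^2,\\
\zeta^n\wto\zeta\ \text{in }V,\qquad\lambda_i^n\wto\lambda_i\ \text{in }(\Hb)^*.
\end{gather*}
The limit satisfies $u\in U_{ad}$, $y=S(u)$, and \eqref{adj}--\eqref{vi} with $z=(y,u)$.
\end{theorem}

\begin{proof}
The controls are bounded, by Theorem \ref{min} or by hypothesis. Hence so are $y^n$, $a^n$, $\J'(z^n)$ and, by Theorem \ref{smooth}, $\zeta^n$. Pass to a subsequence along which all of them converge weakly, with $\J'(z^n)\wto\xi=(\xi_y,\xi_u)$. By Proposition \ref{conv}, $y^n\to y=S(u)$ in $W$. So $F'(y^n)\to F'(y)$ in operator norm, and
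\[
\lambda^n=\J_y(z^n)-F'(y^n)^*\zeta^n\wto\xi_y-F'(y)^*\zeta=:\lambda\quad\text{in }V^*.
\]
Since $q^n\to q$ in $U$, both \eqref{adj} and \eqref{vi} follow once we know that
\begin{equation}\label{ident}
\xi=\J'(z),\qquad\liminf\,(\J_u(z^n),u^n-u)\ge0.
\end{equation}
As $y^n\to y$ in $V$, the number $e_n:=\langle\J'(z^n),z^n-z\rangle$ equals $(\J_u(z^n),u^n-u)+o(1)$. Convexity gives $e_n\ge\langle\J'(z),z^n-z\rangle\to0$, which is the second claim in \eqref{ident}. Condition \eqref{vi} for $z^n$ with $\hat u=u$ gives $\limsup e_n\le0$. Thus $e_n\to0$. For any $\hat z\in V\times U$, the inequality
\[
\J(\hat z)\ge\J(z^n)+\langle\J'(z^n),\hat z-z\rangle-e_n
\]
therefore yields $\J(\hat z)\ge\J(z)+\langle\xi,\hat z-z\rangle$ in the limit. So $\xi=\J'(z)$.
\end{proof}

\begin{remark}\label{nonconvex}
Once minimizers with bounded controls are given, convexity is used only to obtain \eqref{ident}. Theorems \ref{stat} and \ref{main} thus also hold for non-convex $\J$ if $\J'(z^n)\wto\J'(z)$ and $\liminf(\J_u(z^n),u^n)\ge(\J_u(z),u)$. The second property is a hypothesis of \cite[Theorem 6.4]{HKW}, and the first is used in its proof.

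The first property cannot simply be dropped. Take $U_{ad}=\{0\}$, $\varphi_{-1}\ne0$, and $\kappa$ so large that the solution of step $0$ with $a_0=0$ leaves $\mathbb K$. Then $\varphi_0^n\ne\varphi_0$ for large $n$, since otherwise \eqref{b1} would force $a_0=0$. By Baire's theorem some $\ell\in(\Hb)^*$ has $t_n:=\langle\ell,\varphi_0^n-\varphi_0\rangle\ne0$ for all these $n$. Choose a differentiable $f$ with bounded derivative, $f'(0)=0$ and $f'(t_n)=1$. For $\J(\hat y,\hat u)=f(\langle\ell,\hat\varphi_0-\varphi_0\rangle)$ we get $\xi_y=\ell\ne0=\J_y(z)$, so \eqref{adj} fails.
\end{remark}

\begin{remark}
The bound on $\zeta^n$ and the limit in \eqref{adj}--\eqref{vi} use only that the states are bounded in $H^2$ with positive density and that the operators $D_i$ are monotone. They therefore apply to the multipliers of any smooth convex potentials with such states, which is the setting of \cite[Theorem 6.4]{HKW}.
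\end{remark}

\section{Stationarity conditions in case of the double-obstacle potential}

It remains to relate $\lambda_i$ and $r_i$ to the inactive set $\Omega_i:=\{x\in\overline\Omega:\psi_1<\varphi_i(x)<\psi_2\}$.

\begin{theorem}[Limiting $\varepsilon$-almost C-stationarity]\label{main}
Along the subsequence of Theorem \ref{stat}, $\lambda_i^n$ converges weakly in $H^1(\Omega)^*$ to an extension of $\lambda_i$, which we denote by the same symbol. For $0\le i\le M-1$ and every Lipschitz function $\Lambda:\mathbb R\to\mathbb R$ with $\Lambda(\psi_1)=\Lambda(\psi_2)=0$,
\begin{align*}
(a_i,\Lambda(\varphi_i))&=0,&\langle\lambda_i,\Lambda(\varphi_i)\rangle&=0,\\
(a_i,r_i)&=0,&\liminf\,(\lambda_i^n,r_i^n)&\ge0.
\end{align*}
In fact, $a_ir_i=0$ a.e. Moreover, for every $\varepsilon>0$ there is a compact set $K\subset\Omega_i$ with $|\Omega_i\setminus K|<\varepsilon$ such that
\begin{equation}\label{eps}
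\langle\lambda_i,w\rangle=0\qquad\text{for all }w\in H^1(\Omega)\text{ with }w=0\text{ a.e. in }\Omega\setminus K.
\end{equation}
\end{theorem}

\begin{proof}
We have $\varphi_i^n\to\varphi_i$ uniformly and $\theta_n\to0$. So \eqref{b1} shows that
\begin{equation}\label{van}
\text{for each compact }K\subset\Omega_i,\quad\lambda_i^n=0\text{ on }K\text{ for all large }n.
\end{equation}

1. The continuous function $\varphi_i$ has mean zero, so it has a zero in $\Omega$. Hence there is $\chi\in C_c^\infty(\Omega)$ with support in $\Omega_i$ and $\int_\Omega\chi\,dx=1$. By \eqref{van}, for large $n$ and all $w\in H^1(\Omega)$,
\[
(\lambda_i^n,w)=\Big(\lambda_i^n,\,w-\chi\int_\Omega w\,dx\Big).
\]
The function on the right lies in $\Hb$, so $\lambda_i^n$ converges weakly in $H^1(\Omega)^*$. Now \eqref{van} gives \eqref{eps} for every compact $K\subset\Omega_i$. The compact sets $\{\psi_1+\delta\le\varphi_i\le\psi_2-\delta\}$ increase to $\Omega_i$ as $\delta\downarrow0$, so one of them satisfies $|\Omega_i\setminus K|<\varepsilon$.

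2. The function $w:=\Lambda(\varphi_i)\in H^1(\Omega)\cap C(\overline\Omega)$ vanishes outside $\Omega_i$, while $a_i=0$ a.e.\ in $\Omega_i$ by \eqref{sign}. Hence $(a_i,w)=0$. For $t>0$, the truncation $w_t:=w-\max\{-t,\min\{w,t\}\}$ vanishes outside the compact set $\{|w|\ge t\}\subset\Omega_i$. So $\langle\lambda_i,w_t\rangle=0$ by step 1. Since $w_t\to w$ in $H^1$ as $t\downarrow0$, we obtain $\langle\lambda_i,w\rangle=0$.

3. The numbers $(\lambda_i^n,r_i^n)=\int_\Omega\beta_n'(\varphi_i^n)|r_i^n|^2dx$ are nonnegative. They are bounded, because $\lambda_i^n$ is bounded in $(\Hb)^*$ and $r_i^n$ in $\Hb$. By \eqref{b2} and the Cauchy--Schwarz inequality,
\[
\|a_i^nr_i^n\|_{L^1}\le2n\theta_n\|r_i^n\|_{L^1}+n^{-1/2}\|a_i^n\|\,(\lambda_i^n,r_i^n)^{1/2}\to0.
\]
On the other hand, $a_i^n\wto a_i$ and $r_i^n\to r_i$ in $L^2$, so $a_i^nr_i^n\wto a_ir_i$ in $L^1$. Therefore $a_ir_i=0$ a.e.
\end{proof}

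\section{Conclusion}

The stationarity system of \cite{HKW} has been obtained for any number of time steps and any closed convex control set, from inequality \eqref{key} and the compactness of the states in $W^{1,4}$. The argument also shows that the states are unique, that $a_ir_i$ vanishes pointwise, and that the sets in \eqref{eps} can be taken to be level sets of the order parameter. As in \cite{HKW}, the constants depend on $\tau$ and $M$, so nothing is claimed about the time-continuous problem.

\appendix
\section{Proof of Lemma \ref{reg}}

We use three classical facts for bounded $C^2$-domains. Let $s\in\{\frac32,2\}$ and $g\in L^s$.
\begin{enumerate}
\item[(N)] If $\mu\in H^1$ and $(\nabla\mu,\nabla\phi)=\int_\Omega g\phi\,dx$ for all $\phi\in H^1$, then $\mu\in W^{2,s}$ has zero normal derivative and $\|\nabla\mu\|_{W^{1,s}}\le C\|g\|_{L^s}$ \cite[Section 2.4]{Gr}.
\item[(S)] If $(v,\Pi)\in\Hs\times L^2$ and $-\Delta v+\nabla\Pi=g$ in distributions, then $\|v\|_{W^{2,s}}+\|\nabla\Pi\|_{L^s}\le C\|g\|_{L^s}$ \cite[Theorem IV.6.1]{Ga}.
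\item[(D)] A functional $\ell\in H^{-1}(\Omega;\mathbb R^N)$ which vanishes on $\Hs$ equals $\nabla\varpi$ for some $\varpi\in L^2$ with $\|\varpi\|\le C\|\ell\|_{H^{-1}}$ \cite[Section III.5]{Ga}.
\end{enumerate}

\begin{proof}
Multiplication by $1/c\in W^{1,6}$ is bounded on $H^1$ and on $H_0^1$. In the first case, testing with $\phi/c$ shows that $\mu$ is a weak Neumann solution of
\[
-\Delta\mu=c^{-1}(f+\nabla c\cdot\nabla\mu).
\]
In the second case, (D) provides a pressure $\varpi$ with $\|\varpi\|\le C(R)$ and
\[
-\dv(2c\,\epsilon(v))+\nabla\varpi=f-(Dv)\nu\quad\text{in }H^{-1}.
\]
Testing with $q/c$ for $q\in H^1_0$ and setting $\Pi:=\varpi/c$, we get
\[
-\Delta v+\nabla\Pi=c^{-1}\big(f-(Dv)\nu+2\epsilon(v)\nabla c-\Pi\nabla c\big).
\]
Put $X:=\nabla\mu$ in the first case and $X:=(Dv,\Pi)$ in the second. Each right-hand side is an $L^2$-function plus a linear expression in $X$ with coefficients in $L^6$. Since $X\in L^2$, it lies in $L^{3/2}$. By (N) or (S), $X\in W^{1,3/2}\subset L^3$. Then the right-hand side lies in $L^2$, and a second application gives $X\in H^1$. All norms involved are bounded in terms of $R$.
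\end{proof}

\end{document}
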